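# Exact asymptotics of the $L^p$–$L^q$ Nikolskii constants in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L^*_{p,q}(d)$ be the normalized best constant in the $L^p$–$L^q$ Nikolskii inequality for entire functions of spherical exponential type on $\mathbb R^d$. For all $0<p<q\le\infty$ we prove that, as $d\to\infty$,
$$\mathcal L^*_{p,q}(d)=(C_{p,q}+o(1))\,d^{-1/(2q)}\Bigl(\frac{\tilde q^{\,1/\tilde q}}{q^{1/q}}\Bigr)^{d/2},\qquad \frac1q+\frac1{\tilde q}=\frac2p,$$
with an explicit $C_{p,q}$. We also show that the smallest set carrying a fixed fraction of $\int|f|^p$ has the volume of a ball of radius $d/p+O(d^{1/3})$. This determines the exponential growth of the Remez constant studied by Dai, Gorbachev and Tikhonov. The main tool is a rearrangement inequality for entire functions of exponential type.

## 1. Introduction

Let $B_r\subset\mathbb R^d$ be the open ball of radius $r$ centered at the origin, and let $V_d=|B_1|$. For $0<p<\infty$, let $\mathcal E_p^d$ consist of the entire functions of spherical exponential type at most $1$ that belong to $L^p(\mathbb R^d)$. Following [8], for $p<q\le\infty$ we put
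$$\mathcal N(\mathbb R^d)_{p,q}=\sup_{0\ne f\in\mathcal E_p^d}\frac{\|f\|_q}{\|f\|_p},\qquad
\mathcal L^*_{p,q}(d)=\Bigl(\frac{(2\pi)^d}{V_d}\Bigr)^{\frac1p-\frac1q}\mathcal N(\mathbb R^d)_{p,q}.$$
As the degree grows, the normalized Nikolskii constants for polynomials on $\mathbb S^d$ have lower limit at least $\mathcal L^*_{p,q}(d)$, and they converge to it when $q=\infty$ [7, 17].

One has $\mathcal L^*_{2,\infty}(d)=1$. Dai, Gorbachev and Tikhonov [8] proved that $2^{-d}\le\mathcal L^*_{1,\infty}(d)\le(0.857\cdots)^{d(1+o(1))}$, and this gap was recently closed.

**Theorem A** (Gorbachev [14]). *As $d\to\infty$, $\mathcal L^*_{1,\infty}(d)=(\pi/2+o(1))2^{-d}$.*

These results rest on a reduction to radial functions, which is available because $q=\infty$. For finite $q$, averaging over rotations can decrease $\|f\|_q$, and this argument fails. Our main theorem covers every pair of exponents. Write
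$$c_p=\frac1{2\pi}\int_{-\pi}^{\pi}|1+e^{it}|^p\,dt=\frac{\Gamma(p+1)}{\Gamma(p/2+1)^2}>1 .$$

**Theorem 1.1.** *Let $0<p<q\le\infty$, $\frac1q+\frac1{\tilde q}=\frac2p$ and $\kappa=\frac{2-p/q}{1-p/q}$. Then, as $d\to\infty$,*
$$\mathcal L^*_{p,q}(d)=(1+o(1))\Bigl(\frac{\kappa^2}{2c_p}\Bigr)^{1/p}\Bigl(\frac{2}{\pi\kappa d}\Bigr)^{1/(2q)}\Bigl(\frac{\tilde q^{\,1/\tilde q}}{q^{1/q}}\Bigr)^{d/2},$$
*where $q^{1/q}=1$ if $q=\infty$. Radial functions attain this value up to a factor $1+o(1)$.*

The pair $(1,\infty)$ gives Theorem A. Two other cases are
$$\mathcal L^*_{1,2}(d)\sim\frac{9\pi}8\Bigl(\frac2{3\pi d}\Bigr)^{1/4}\Bigl(\frac4{27}\Bigr)^{d/4},\qquad
\mathcal L^*_{2,4}(d)\sim\frac32\Bigl(\frac2{3\pi d}\Bigr)^{1/8}\Bigl(\frac{16}{27}\Bigr)^{d/8}.$$

Our second result concerns the Remez-type problem of [8, §7]. Let $\alpha_d(p,\lambda)$ be the infimum of $|E|$ over all measurable $E\subset\mathbb R^d$ such that $\int_E|f|^p\ge\lambda\|f\|_p^p$ for some nonzero $f\in\mathcal E_p^d$. The Remez constant is $\alpha_d^*=\alpha_d(1,\frac12)$. The estimates in [8] place $(V_d\alpha_d^*/(2\pi)^d)^{1/d}$ asymptotically between $\sqrt{e/2}$ and $e$, and Theorem A raises the lower bound to $2$.

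**Theorem 1.2.** *For fixed $0<p<\infty$ and $0<\lambda<1$,*
$$\alpha_d(p,\lambda)=V_d\Bigl(\frac dp+O(d^{1/3})\Bigr)^d\qquad(d\to\infty).$$
*In particular, $\bigl(V_d\alpha_d^*/(2\pi)^d\bigr)^{1/d}=e+O(d^{-2/3})$.*

Both theorems come from estimates of the symmetric decreasing rearrangement $f^*$ of $|f|$. For $|x|<R$, define
$$M_R(x)=\frac{e^{py}(R+y)^{2-d}}{2\pi dV_d\,y^2},\qquad y=\sqrt{R^2-|x|^2}.$$
The following inequality holds in every dimension and replaces the reduction to radial functions.

**Theorem 1.3.** *If $0\ne f\in\mathcal E_p^d$ and $0<r<R$, then*
$$\frac1{|B_r|}\int_{B_r}\log\frac{(f^*)^p}{M_R}\,dx\le\log\int_{|x|>R}(f^*)^p\,dx .$$

It gives the upper bound in Theorem 1.1 apart from the factor $c_p^{-1/p}$. That factor arises because a nearly extremal function must oscillate along most of the relevant lines. Proving this is the most delicate part of the paper.

**Theorem 1.4.** *Fix $0<p<\infty$ and $0<s_1<1$, and let $R=d/p$. Then, as $d\to\infty$,*
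$$\frac1{|B_r|}\int_{B_r}\log\frac{(f^*)^p}{M_R}\,dx\le-\log c_p+o(1),$$
*uniformly over $0<r\le s_1R$ and real-valued $f\in\mathcal E_p^d$ with $\|f\|_p=1$.*

Section 2 reviews earlier work, and Section 3 collects standard facts. Theorems 1.3 and 1.4 are proved in Sections 4 and 5, and Theorem 1.1 in Section 6. Section 7 contains the proof of Theorem 1.2 and further concentration estimates.

## 2. Historical background

The survey [15] describes the history of sharp Nikolskii inequalities. The classical general bound is $\mathcal L^*_{p,q}(d)\le\lceil p/2\rceil^{d(1/p-1/q)}$ [20]. For $p=2$, Beckner's sharp Hausdorff–Young inequality [3] and Hölder's inequality give an upper bound with the exponential factor of Theorem 1.1. Taking powers of $f$ extends that bound to even integers $p$.

In dimension one, the case $q=\infty$ is studied in [6] and the case $p=2$ in [11]. The extremal function for $(p,q)=(1,\infty)$ was characterized by Bondarenko, Ortega-Cerdà, Radchenko and Seip [5] for $d=1$. Gorbachev [13] and Gonçalves, Radchenko and Ramos [12] extended this to all dimensions.

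Concentration in $L^1$ is tied to sparse approximation [4], and $\alpha_1^*=\pi$ by [19]. For $d=1$ and $p=2$, Abreu and Speckbacher [1] proved the conjecture of Donoho and Stark that intervals maximize concentration. Theorems 1.2 and 7.1 are asymptotic counterparts of this statement in high dimensions.

Our proofs borrow several ideas. Theorem 1.3 is modeled on Baernstein's star function [2] and on comparison theorems for the fractional Laplacian, especially Ferone and Volzone's proof by Riesz's inequality [10]. Outer functions are used as in the Bernstein–Szegő theory of extremal polynomials [23], where the constant $c_p$ is familiar. Lemma 5.1 uses the method of subharmonic minorants, as in Pichorides [21]. The test functions in Section 6 adapt those of Gorbachev [14].

## 3. Preliminaries

Radial functions are identified with their profiles on $[0,\infty)$.

First, each $f\in\mathcal E_p^d$ tends to zero at infinity in $\mathbb R^d$ and satisfies $|f(z)|\le\|f\|_\infty e^{|\operatorname{Im}z|}$. For every $q$, the value $|f(x)|$ is a fixed multiple of the $L^q(d\phi)$ norm of $\operatorname{Re}(e^{i\phi}f(x))$. By Minkowski's integral inequality and Fubini's theorem, the Nikolskii and concentration constants are therefore unchanged if only real-valued functions are admitted.

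Throughout, $Z$ is uniformly distributed in $B_1$, the angle $\vartheta$ is uniform on $(-\pi,\pi)$ and independent of $Z$, and $T=1/\cos\vartheta$. Thus $|T|$ has density $2/(\pi t\sqrt{t^2-1})$ on $(1,\infty)$. We write $\mathbb E$ for expectation and $\mathbb E_\vartheta$ for the average over $\vartheta$ alone.

The function $t=2\zeta/(1+\zeta^2)$ maps the unit disk onto $\Omega=\mathbb C\setminus\{t\in\mathbb R:|t|\ge1\}$. Moreover, $\sqrt{1-t^2}=(1-\zeta^2)/(1+\zeta^2)$ and $|\operatorname{Im}t|\le\operatorname{Re}\sqrt{1-t^2}$. Hence, for $x,v\in\mathbb R^d$, the function $G_{x,v}(\zeta)=f(x+tv)e^{-|v|\sqrt{1-t^2}}$ belongs to $H^\infty$, and
$$G_{x,v}(0)=f(x)e^{-|v|},\qquad G_{x,v}(e^{i\vartheta})=f(x+Tv)\,e^{i|v|\tan\vartheta}.\tag{3.1}$$
Jensen's inequality gives
$$\log|f(x)|\le|v|+\mathbb E\log|f(x+Tv)|.\tag{3.2}$$

Second, let $|E|=|B_r|$, and let $X$ and $X^*$ be uniform in $E$ and $B_r$, independently of $(Z,\vartheta)$. Riesz's rearrangement inequality [18, Theorem 3.7] gives $\mathbb P(X+bZ\in A)\le\mathbb P(X^*+bZ\in B_\rho)$ whenever $|A|=|B_\rho|$ and $b\ne0$. Consequently,
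$$\mathbb E\,\Phi(F(X+bZ))\le\mathbb E\,\Phi(F^*(X^*+bZ))\tag{3.3}$$
for bounded $F\ge0$ vanishing at infinity and nondecreasing $\Phi:[0,\infty)\to[-\infty,\infty)$. The density of $X^*+bZ$ is radially nonincreasing, so its law is a mixture of uniform laws on centered balls.

We also use the following majorization principle. If $\varphi$ is bounded and radially nonincreasing on $B_{r_0}$, and $\gamma>0$, then
$$\int_{B_r}\varphi\le\int_{B_r}\psi\ \text{ for all }r\le r_0\quad\Longrightarrow\quad\int_{B_{r_0}}e^{\gamma\varphi}\le\int_{B_{r_0}}e^{\gamma\psi}.\tag{3.4}$$
Indeed, $e^{\gamma\psi}-e^{\gamma\varphi}\ge\gamma e^{\gamma\varphi}(\psi-\varphi)$, and $e^{\gamma\varphi}\chi_{B_{r_0}}$ is a positive superposition of indicators of balls.

Third, for $\rho\ge0$ put $y=y(\rho)=\sqrt{(1-\rho^2)_+}$ and
$$U(\rho)=\begin{cases}y-\log(1+y),&\rho\le1,\\-\log\rho,&\rho\ge1.\end{cases}$$
Then $\rho U'(\rho)=y-1\in[-1,0]$. For $R=d/p$ and $\rho<1$, direct substitution and Stirling's formula give
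$$|B_R|\,M_R(R\rho)=\frac{(1+y)^2}{2\pi d\,y^2}\,e^{dU(\rho)},\qquad\frac{V_d|B_R|}{(2\pi)^d}\sim\frac{(e/p)^d}{\pi d}.\tag{3.5}$$

Finally, we recall some facts about Bessel functions [9, §§10.14, 10.19–10.21]. For $\nu\ge1$, the function $|x^{-\nu}J_\nu(x)|$ is largest at $0$, and
$$|J_\nu(x)|\le C\bigl(|x^2-\nu^2|+\nu^{4/3}\bigr)^{-1/4},\qquad x\ge0.\tag{3.6}$$
For a fixed integer $n\ge0$, let $\mathcal J_n(\rho)=\sqrt{2\pi\nu}\,\rho^{-\nu-n}J_{\nu+n}(\nu\rho)$. As $\nu\to\infty$, Debye's formulas give, locally uniformly,
$$\mathcal J_n(\rho)=e^{\nu U(\rho)}\bigl(y^{-1/2}(1+y)^{-n}+o(1)\bigr),\qquad0<\rho<1,\tag{3.7}$$
$$\rho^\nu\mathcal J_n(\rho)=2\operatorname{Re}\bigl[e^{i\nu(\tau-\arctan\tau)}(i\tau)^{-1/2}(1+i\tau)^{-n}\bigr]+o(1),\qquad\tau=\sqrt{\rho^2-1}>0.\tag{3.8}$$
By Stirling's formula, (3.7) also holds at $\rho=0$. For fixed $k$, the $k$th positive zero of $J_\nu$ is $q_{\nu,k}=\nu+O(\nu^{1/3})$. Also, $J_\nu\ge c\nu^{-1/3}$ on $[\nu,\nu+\nu^{1/3}]$ for large $\nu$.

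## 4. A rearrangement inequality for entire functions

Fix $R>0$ and put $y_R(x)=\sqrt{(R^2-|x|^2)_+}$. For $|x|<R$, let $\mu_x$ be the law of $\sqrt{R^2+y_R(x)^2\tan^2\vartheta}$. For $|x|\ge R$, let $\mu_x=\delta_{|x|}$. Write $P\varphi(x)=\int\varphi\,d\mu_x$. The point of the next lemma is that it applies to lines that miss the origin.

**Lemma 4.1.** *If $x\pm v\in B_R$, then*
$$y_R(x)=|v|+\mathbb E\,y_R(x+Tv),\qquad\mu_x=\mathbb E\,\mu_{x+Tv}.$$

*Proof.* We may assume $v\neq0$. For real $t$ we have $R^2-|x+tv|^2=|v|^2(t_+-t)(t-t_-)$, where $t_-<-1<1<t_+$. This polynomial omits $(-\infty,0]$ on $\Omega$. Its principal square root $Y(t)$ therefore maps $\Omega$ into the right half-plane.

The harmonic function $\operatorname{Re}(Y-|v|\sqrt{1-t^2})$ is bounded, since both terms have real part $|v||\operatorname{Im}t|+O(1)$. Its mean value property in the variable $\zeta$ is the first identity.

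For bounded continuous $\varphi$, let $h$ be the Poisson integral in the right half-plane with $h(i\tau)=\varphi(\sqrt{R^2+\tau^2})$. Then $h(Y(t))=P\varphi(x+tv)$ for real $t$. The mean value property of $h\circ Y$ gives the second identity. ∎

**Lemma 4.2.** *Let $0\ne f\in\mathcal E_p^d$, $u=\log f^*$ and $w=y_R+Pu$. Then $w$ is finite and continuous, and $\int_{B_r}u\le\int_{B_r}w$ for every $r>0$.*

*Proof.* The level sets of $|f|$ have measure zero, and $f^*$ is positive and continuous. Take $E=\{|f|>f^*(r)\}$, so that $|f(X)|$ and $f^*(X^*)$ have the same law. Apply (3.2) with $x=X$ and $v=aZ$, and then (3.3) for each value of $T$. This gives
$$\mathbb E\,u(X^*)\le a\,\mathbb E|Z|+\mathbb E\,u(X^*+aTZ),\qquad a>0.\tag{4.1}$$
The function $u$ is monotone, and $\mathbb P(|X^*+aTZ|>\rho)$ is comparable to $1/\rho$ for large $\rho$. So (4.1) implies $\int_1^\infty|u(\rho)|\rho^{-2}d\rho<\infty$. The Poisson integral $Pu$ is therefore finite and continuous, and $u-w$ is a continuous function vanishing outside $B_R$.

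Let $D(r)$ be the mean of $u-w$ over $B_r$, with $D(0)=(u-w)(0)$. If $r+a<R$, Lemma 4.1 shows that $w$ satisfies (4.1) with equality. Subtracting, we obtain
$$D(r)\le\mathbb E\,(u-w)(X^*+aTZ)=\int_0^\infty D\,d\Pi,\tag{4.2}$$
where $\Pi$ is a probability measure with unbounded support. By continuity, (4.2) also holds for $r=0$, with $X^*=0$.

Suppose that $\sup D>0$. Since $D(r)\to0$ as $r\to\infty$, the supremum is attained at some $r_0\ge0$. The identity $rD'(r)=d\,\bigl((u-w)(r)-D(r)\bigr)$ shows that $(u-w)(r_0)=D(r_0)>0$, so $r_0<R$. But then (4.2) gives $D(r_0)\le\int D\,d\Pi<D(r_0)$, a contradiction. ∎

*Proof of Theorem 1.3.* Let $|x|<R$ and $y=y_R(x)$. Put $\tau=y|\tan\vartheta|$ and $\eta=\sqrt{R^2+\tau^2}$. The density of $\mu_x$ with respect to the radial volume element $d\cdot V_d\,\eta^{d-1}d\eta$ is
$$\varpi_x(\eta)=\frac{2y\,\eta^{2-d}}{\pi dV_d\,\tau(\tau^2+y^2)}.$$
By Poisson's formula, $\mathbb E\log(\tau^2+c^2)=2\log(y+c)$ for $c\ge0$. Using this with $c=0,y,R$, we get
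$$p\,y_R(x)+\mathbb E\log\varpi_x(\eta)=\log M_R(x).\tag{4.3}$$
Hence, by Jensen's inequality,
$$p\,w(x)-\log M_R(x)=\mathbb E\log\frac{f^*(\eta)^p}{\varpi_x(\eta)}\le\log\int_{\mathbb R^d\setminus B_R}(f^*)^p .$$
Now average over $B_r$ and apply Lemma 4.2. ∎

**Corollary 4.1.** *If $R=d/p$, $f\in\mathcal E_p^d$ and $\|f\|_p=1$, then $|B_R|f^*(R\rho)^p\le5e^{dU(\rho)}$ for all $\rho\ge0$.*

*Proof.* For $\rho\ge1$ this follows from Chebyshev's inequality. For $\rho<1$, use Theorem 1.3, (3.5) and the bound $U(\rho|Z|)\le U(\rho)-\log|Z|$ to get
$$\log\bigl(|B_R|f^*(R\rho)^p\bigr)\le dU(\rho)-\mathbb E\log|Z|^d+\log\frac2{\pi d}-\mathbb E\log(1-|Z|^2).$$
The variable $|Z|^d$ is uniform on $(0,1)$, and $1-|Z|^2\ge(1-|Z|^d)/d$. So the right side is at most $dU(\rho)+\log(2e^2/\pi)$. ∎

## 5. Proof of Theorem 1.4

We need the following improvement of the inequality $\mathbb E_\vartheta|H|^p\ge|H(0)|^p$. Its proof is postponed to Subsection 5.1.

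**Lemma 5.1.** *For each $p>0$ there is a continuous $\pi$-periodic function $m$ with mean zero such that*
$$\mathbb E_\vartheta|H(e^{i\vartheta})|^p\ge|H(0)|^p\bigl(c_p-\mathbb E_\vartheta\,m(\arg H(e^{i\vartheta}))\bigr)$$
*for every $H\in H^\infty$ with $H(0)\in\mathbb R\setminus\{0\}$.*

Let $d\to\infty$ along any subsequence, with real $f=f_d$ satisfying $\|f\|_p=1$, and with $r=r_d$ satisfying $r/R\to s\in[0,1)$. Denote the left side in Theorem 1.4 by $\Delta_d$. By compactness, it suffices to prove that $\limsup\Delta_d\le-\log c_p$. In doing so, we may assume that $\Delta_d\ge-\log c_p$.

Fix $1<t_1<t_2$, and let
$$S=\{\vartheta:t_1<|T|<t_2\},\qquad\varepsilon=\mathbb P(\vartheta\notin S).$$
The set $S$ consists of four arcs. We take $\varepsilon$ so small that $c_p-2\varepsilon\|m\|_\infty>1$. Fix $a>0$ with
$$s^2+a^2<1<s^2+a^2t_1^2.\tag{5.1}$$
Constants $C$ below may depend on these parameters and on $p$, but not on $d$.

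Let $X$ be uniform in $\{|f|>f^*(r)\}$, let $X^*$ be uniform in $B_r$, and put $v=aRZ$. The three quantities $|Z|-1$, $|X^*|/R-s$ and $X^*\cdot Z/R$ tend to zero in probability. For each of them, a deviation of fixed size has probability exponentially small in $d$.

**Step 1. A weight on the line $X+\mathbb Rv$.** Choose smooth functions $W$ and $b$ on $[0,\infty)$, both constant near $0$, such that:

- $W$ is nondecreasing, $W(\rho)>\log\rho$ for $\rho<1$, and $W(\rho)=\log\rho$ for $\rho\ge1$;
- $b$ is positive and nonincreasing, and $b(\rho)\le2/(\pi\sqrt{\rho^2-1})$ for $\rho>1$, with equality for $\rho\ge t_1$.

Define
$$k(x)=\frac{b(\rho)e^{-dW(\rho)}}{d\,|B_{aR}|}\quad\text{with }\rho=\frac{|x|}{aR},\qquad\sigma(x)=\mathbb E\,k(x-X).$$
Since $\int k\to\int_1^\infty b(\rho)\,d\rho/\rho<1$, we have $\int\sigma\le1$ for large $d$.

The law of $Tv$, restricted to the event $\vartheta\in S$, has density at most
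$$\frac1{|B_{aR}|}\int_{\max(\rho,t_1)}^\infty t^{-d-1}b(t)\,dt\le k(x).$$
So the corresponding density of $X+Tv$ is at most $\sigma$.

Furthermore, $|\nabla\log k|\le C$ and $\nabla^2\log k\ge-(C/d)I$. Mixtures preserve these two bounds, because mixing adds a covariance matrix to the averaged Hessian. Thus
$$|\nabla\log\sigma|\le C,\qquad\nabla^2\log\sigma\ge-(C/d)I.\tag{5.2}$$

For fixed $(X,Z)$, put
$$\omega(\vartheta)=\begin{cases}\sigma(X+Tv),&\vartheta\in S,\\|f(X+Tv)|^p,&\vartheta\notin S.\end{cases}$$
Since $f(X)\ne0$, the function $\log\omega$ is integrable by (3.2). Let $O$ be the outer function with $|O|^p=\omega$ on the circle and $O(0)>0$, and set $H=G_{X,v}/O$. This function is in the Smirnov class and has bounded boundary values, so $H\in H^\infty$. The value $H(0)$ is real and nonzero. The density bound above gives
$$\mathbb E|H(e^{i\vartheta})|^p\le\|f\|_p^p+\varepsilon=1+\varepsilon.\tag{5.3}$$
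With $\mathcal M_d=\mathbb E\log M_R(X^*)$, formula (3.1) yields
$$\mathbb E\log|H(0)|^p=\Delta_d+\mathcal M_d-p\,\mathbb E|v|-\mathbb E\log\omega.\tag{5.4}$$

**Step 2. An upper bound for the weight.** We claim that
$$p\,\mathbb E|v|+\mathbb E\log\omega\le\mathcal M_d+\mathsf h(\varepsilon)+o(1),\qquad\mathsf h(\varepsilon)=\varepsilon\log\frac1\varepsilon+(1-\varepsilon)\log\frac1{1-\varepsilon}.\tag{5.5}$$
Apply (3.3) for each $\vartheta$, followed by Lemma 4.2 when $\vartheta\notin S$. This bounds the left side by $\mathbb E\,\mathcal I(X^*,v)$, where
$$\mathcal I(x,v)=p|v|+\mathbb E_\vartheta\bigl[\chi_S\log\sigma^*(x+Tv)+(1-\chi_S)\,p\,w(x+Tv)\bigr].$$

Suppose first that
$$|x\pm v|<R<|x\pm t_1v|\quad\text{for both signs}.\tag{5.6}$$
Then $|x+Tv|>R$ for $\vartheta\in S$. Let $\eta$ have conditional law $\mu_{x+Tv}$ given $\vartheta$. By Lemma 4.1, $\eta$ has law $\mu_x$. The first identity of that lemma and (4.3) give
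$$\mathcal I(x,v)=\log M_R(x)+\mathbb E\Bigl[\chi_S\log\frac{\sigma^*(\eta)}{\varpi_x(\eta)}+(1-\chi_S)\log\frac{f^*(\eta)^p}{\varpi_x(\eta)}\Bigr].$$
Both quotients have expectation at most $1$. Jensen's inequality on each of the two events shows that $\mathcal I(x,v)\le\log M_R(x)+\mathsf h(\varepsilon)$.

By (5.1), condition (5.6) fails for $(X^*,v)$ only with exponentially small probability. In all cases $\mathcal I(X^*,v)-\log M_R(X^*)\le Cd$, because $p|v|\le d$, $py_R\le d$, $|B_R|(\|f\|_\infty^p+\|\sigma\|_\infty)\le e^{Cd}$ and $|B_R|M_R\ge1/(2\pi d)$. This proves (5.5).

**Step 3. The limit of the weight.** Put
$$L_d(\vartheta)=\frac1d\log\bigl(|B_R|\,\omega(\vartheta)\bigr),\qquad L(\vartheta)=U\bigl(\sqrt{s^2+a^2T^2}\bigr).$$
We show that
$$\mathbb E|L_d-L|\to0.\tag{5.7}$$

Let $\varrho=|X^*+Tv|/(R\sqrt{s^2+a^2T^2})$. Then $\varrho\to1$ in probability and $\varrho\le1+1/a$. Conditioning on $(X^*,T)$ gives $\mathbb P(\varrho<\delta)\le(\delta/a)^d$. Hence $\mathbb E|\log\varrho|\to0$.

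Now apply (3.3) for each $\vartheta$. Off $S$, use Corollary 4.1 and $|\rho U'|\le1$. On $S$, use $|B_R|\sigma^*(R\rho)\le\rho^{-d}$ and $L=-\log\sqrt{s^2+a^2T^2}$. We obtain
$$\mathbb E(L_d-L)_+\le d^{-1}\log5+\mathbb E|\log\varrho|\to0 .$$

On the other hand, (5.3) gives $\mathbb E\log|H(0)|^p\le\log(1+\varepsilon)$. Since $\Delta_d$ is bounded below, (5.4) and (3.5) imply $\liminf\mathbb EL_d\ge U(s)-a$. To finish the proof of (5.7), it remains to see that $\mathbb EL=U(s)-a$.

With $t=2\zeta/(1+\zeta^2)$, consider
$$\Theta(\zeta)=Y-a\sqrt{1-t^2}-\log(1+Y),\qquad Y=\sqrt{1-s^2-a^2t^2}.$$
By (5.1), $Y$ is holomorphic in the disk with positive real part. The difference $Y-a\sqrt{1-t^2}$ and the imaginary part of $\log(1+Y)$ are bounded, so $\Theta\in H^2$. On the circle, $\operatorname{Re}\Theta=L$. Therefore $\mathbb EL=\Theta(0)=U(s)-a$, as required.

This also identifies the conjugate function $\widetilde L=\operatorname{Im}\Theta$. On each arc of $S$,
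$$\beta(\vartheta):=a\tan\vartheta-\widetilde L(\vartheta)=\pm(\tau-\arctan\tau),\qquad\tau=\sqrt{s^2+a^2T^2-1}>0 .$$
In particular, $\beta$ is smooth and $\beta'\ne0$ on $S$.

**Step 4. Equidistribution of the argument.** Since $f$ is real, (3.1) gives
$$\arg H(e^{i\vartheta})\equiv R\,\beta_d(\vartheta)\pmod\pi\quad\text{a.e.},\qquad\beta_d=a|Z|\tan\vartheta-\widetilde{L_d}.$$
Consider any sequence of values of $(X,Z)$ for which $|Z|\to1$ and $L_d\to L$ in $L^1(d\vartheta)$. By (5.2), $|L_d'|\le C$ and $L_d''\ge-C$ on $S$. Derivatives of convergent convex functions converge wherever the limit is differentiable. Hence $L_d'\to L'$ pointwise on $S$, and so in $L^2(S)$.

Take $\chi\in C_c^\infty(S)$ equal to $1$ near a given compact set $K\subset S$. The conjugate of $\chi(L_d-L)$ tends to zero in $W^{1,2}$. The conjugate of $(1-\chi)(L_d-L)$ tends to zero in $C^1(K)$, because the conjugation kernel is smooth off the diagonal. Thus $\beta_d$ is locally absolutely continuous on $S$, and $\beta_d'\to\beta'$ in $L^1_{\rm loc}(S)$.

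For $\psi\in C_c^\infty(S)$ and an integer $n\ne0$, integration by parts now gives
$$\int\psi\,e^{2inR\beta_d}=\int\frac{\psi}{\beta'}(\beta'-\beta_d')\,e^{2inR\beta_d}-\frac1{2inR}\int\Bigl(\frac\psi{\beta'}\Bigr)'e^{2inR\beta_d}\longrightarrow0 .$$
Approximating $\chi_S$ by such $\psi$, and $m$ by trigonometric polynomials, we get $\int_Sm(\arg H)\,d\vartheta\to0$ along every such sequence. By (5.7), this integral therefore tends to zero in probability.

**Step 5. Conclusion.** By Step 4 and Lemma 5.1, with probability $1-o(1)$ we have
$$\log|H(0)|^p\le\log\mathbb E_\vartheta|H|^p-\log(c_p-2\varepsilon\|m\|_\infty).$$
Without the last term, this inequality always holds. Taking expectations and using (5.3)–(5.5), we find
$$\limsup\Delta_d\le\mathsf h(\varepsilon)+\log(1+\varepsilon)-\log(c_p-2\varepsilon\|m\|_\infty).$$
Letting $t_1\to1$ and $t_2\to\infty$ makes $\varepsilon\to0$ and proves Theorem 1.4. ∎

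### 5.1. Proof of Lemma 5.1

Let $D=\{z:|z-1|<1\}$, and let $h$ be the harmonic function in $D$ with boundary values $|z|^p$. Since $|z|^p$ is subharmonic, $h\ge|z|^p$. Comparison with $\operatorname{Re}z^\gamma$, where $\gamma=\min(p,\frac12)$, gives $h\le C|z|^\gamma$. Therefore
$$\Phi(z)=p\int_0^1h(tz)\,\frac{dt}t$$
is harmonic in $D$ and continuous on $\overline D$, with $\Phi\ge|z|^p$ and $\Phi(0)=0$. Both $h$ and $\Phi$ are smooth up to $\partial D\setminus\{0\}$.

For $|\phi|\le\pi/2$, put
$$m_0(\phi)=\Phi(2\cos\phi\,e^{i\phi})-(2\cos\phi)^p\ge0 .$$
This function vanishes at $\pm\pi/2$, so it has a continuous $\pi$-periodic extension. Set $\Psi(z)=|z|^p+m_0(\arg z)$. In $D$,
$$(\Psi-\Phi)(re^{i\phi})=p\int_r^{2\cos\phi}\bigl(h(\rho e^{i\phi})-\rho^p\bigr)\frac{d\rho}\rho\ge0 .$$
This nonnegative function and its gradient vanish on $\partial D\setminus\{0\}$. Hence $\Delta\Psi=\Delta(\Psi-\Phi)\ge0$ there. Since $r^2\Delta\Psi=p^2r^p+m_0''(\phi)$ increases with $r$, we get $\Delta\Psi\ge0$ throughout $\{\operatorname{Re}z>0\}\setminus D$.

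Define $Q(z)=\Phi(\pm z)$ on $\pm\overline D$, and $Q=\Psi$ elsewhere. The function $Q$ is continuous; at the origin this holds because $\arg z\to\pm\pi/2$ when $z\to0$ outside $\pm D$. It is $C^1$ across the two circles away from $0$, so it is subharmonic in the open right and left half-planes. Also, $Q\ge|z|^p$, with equality on the imaginary axis, which gives the sub-mean value property there. Thus $Q$ is subharmonic in $\mathbb C$, and $Q\le\Psi$ off the origin.

If $H\in H^\infty$ and $H(0)=1$, it follows that
$$\Phi(1)\le\mathbb E_\vartheta Q(H)\le\mathbb E_\vartheta|H|^p+\mathbb E_\vartheta\,m_0(\arg H).$$
Equality holds for $H=1+\zeta$, whose boundary argument is uniform on $(-\pi/2,\pi/2)$. So $\Phi(1)=c_p+\overline m_0$, where $\overline m_0$ is the mean of $m_0$. Take $m=m_0-\overline m_0$, and apply the inequality to $H/H(0)$. ∎

## 6. Proof of Theorem 1.1

Throughout this section, $R=\nu=d/p$. We first show that Theorem 1.4 is sharp.

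**Lemma 6.1.** *Let $0\le s<1$ and $\delta>0$. There are radial $g_d\in\mathcal E_p^d$ and a continuous function $\gamma$ on $[0,1)$, with $\gamma(s)>1-\delta$, such that*
$$\frac{c_p\,|g_d(R\rho)|^p}{M_R(R\rho)\,\|g_d\|_p^p}\to\gamma(\rho)$$
*at $\rho=0$ and locally uniformly on $(0,1)$.*

*Proof.* For real $b_2,\dots,b_N$, not all zero, put
$$g_d(R\rho)=(1-\rho^2)\sum_{n=2}^Nb_n\mathcal J_n(\rho),\qquad A(Y)=Y^{3/2}\sum_{n=2}^Nb_n(1+Y)^{-n}.$$
The function $g_d$ has spherical type at most $1$, and
$$\|g_d\|_p^p=d\,|B_R|\int_0^\infty|\rho^\nu g_d(R\rho)|^p\,\frac{d\rho}\rho .$$
For $\rho\le\frac12$ we have $|\rho^\nu g_d(R\rho)|\le C(e\rho/2)^\nu$. For $\rho\ge\frac12$, (3.6) gives $|\rho^\nu g_d(R\rho)|\le C\rho^{-1/2}$. By (3.7), the integrand tends to zero on $(0,1)$. Averaging the oscillation in (3.8), we obtain
$$\frac{\|g_d\|_p^p}{d\,|B_R|}\to c_p\,I(A),\qquad I(A)=\int_0^\infty|A(i\tau)|^p\frac{\tau\,d\tau}{1+\tau^2}.$$
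Together with (3.5) and (3.7), this gives the stated convergence with
$$\gamma(\rho)=\frac{2\pi y^2\,|A(y)|^p}{(1+y)^2\,I(A)},\qquad y=\sqrt{1-\rho^2}.$$

Let $y_0=\sqrt{1-s^2}$, and consider
$$A_*(Y)=\Bigl(\frac{(1+Y)^2}{Y(Y+y_0)^2}\Bigr)^{1/p}.$$
Then $I(A_*)=\pi/(2y_0)$, so the choice $A=A_*$ would give $\gamma(s)=1$. It remains to approximate $A_*$.

In the variable $z=(1-Y)/(1+Y)$, the admissible $A$ are the real polynomial multiples of $A_0=(1-z)^{3/2}(1+z)^{1/2}$. The quotient $F=A_*/A_0$ equals $(1-z)^{-1/p-3/2}(1+z)^{1/p-1/2}$ times a function analytic near the closed disk. For $|z|=1$ and $0<t<1$ we have $|1\pm z|\le2|1\pm tz|$, and hence
$$|A_0(z)F(tz)|^p\le C|1-z|^{-1}|1+z|^{\min(1,p/2)}.$$
This majorant is integrable with respect to $\tau\,d\tau/(1+\tau^2)$. By dominated convergence, we may replace $F$ by $F(t\,\cdot)$ with $t$ near $1$, and then by a Taylor polynomial, while keeping $\gamma(s)>1-\delta$. ∎

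*Proof of Theorem 1.1.* For $q=\infty$, let $r\to0$ in Theorem 1.4 and take $s=0$ in Lemma 6.1. This gives $\mathcal N(\mathbb R^d)_{p,\infty}^p\sim M_R(0)/c_p$. By (3.5), $\mathcal L^*_{p,\infty}(d)^p\sim(2/c_p)(p/2)^d$, as claimed.

Now let $q<\infty$ and $\theta=p/q$, and put $\varphi(\rho)=U(\rho)/\theta+\log\rho$. Since $\rho\varphi'=1-(1-y)/\theta$, the function $\varphi$ is concave in $\log\rho$. It has a unique maximum at the point $s\in(0,1)$ where $y=1-\theta$. At this point,
$$\frac{1+y}y=\kappa,\qquad\frac{d^2\varphi}{d(\log\rho)^2}=-\kappa,\qquad e^{\theta\varphi(s)}=\frac{e^{1-\theta}\,\theta^{\theta/2}}{(2-\theta)^{1-\theta/2}}.$$
Fix $s_1\in(s,1)$. By (3.5) and Laplace's method,
$$K_d:=\int_{B_{s_1R}}\Bigl(\frac{M_R}{c_p}\Bigr)^{1/\theta}dx\sim d\,|B_R|^{1-1/\theta}\Bigl(\frac{\kappa^2}{2\pi d\,c_p}\Bigr)^{1/\theta}\sqrt{\frac{2\pi}{\kappa d}}\;e^{d\varphi(s)}.\tag{6.1}$$

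Let $f$ be real with $\|f\|_p=1$. Theorem 1.4 and (3.4) give $\int_{B_{s_1R}}(f^*)^q\le(1+o(1))K_d$, uniformly in $f$. By Corollary 4.1,
$$\int_{|x|>s_1R}(f^*)^q\le5^{1/\theta}d\,|B_R|^{1-1/\theta}\int_{s_1}^\infty e^{d\varphi(\rho)}\frac{d\rho}\rho=o(K_d).$$
Conversely, any fixed neighborhood of $\rho=s$ carries asymptotically all of the integral $K_d$. So the radial functions of Lemma 6.1 satisfy $\|g_d\|_q^q\ge(1-2\delta)^{1/\theta}K_d\|g_d\|_p^q$ for small $\delta$ and large $d$.

Hence $\mathcal N(\mathbb R^d)_{p,q}^q\sim K_d$. Combining (6.1) with (3.5), we obtain
$$\mathcal L^*_{p,q}(d)^q\sim\Bigl(\frac{\kappa^2}{2c_p}\Bigr)^{1/\theta}\sqrt{\frac2{\pi\kappa d}}\;\Bigl(\frac{p^{1-\theta}\,\theta^{\theta/2}}{(2-\theta)^{1-\theta/2}}\Bigr)^{d/\theta}.$$
Since $\theta=p/q$ and $2-\theta=p/\tilde q$, the last factor equals $(\tilde q^{\,1/\tilde q}/q^{1/q})^{qd/2}$. ∎

## 7. Applications to the Remez-type problem

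Let $\lambda_{p,d}(r)$ be the supremum of $\int_E|f|^p$ over all measurable $E$ with $|E|\le|B_r|$ and all $f\in\mathcal E_p^d$ with $\|f\|_p=1$. Below the critical radius $d/p$, balls are asymptotically optimal.

**Theorem 7.1.** *Let $0<s<1$ and $y=\sqrt{1-s^2}$. For every $d\ge1$,*
$$\lambda_{p,d}(sd/p)\le\frac2{\pi d\,y^3}\,e^{-d(\operatorname{artanh}y-y)}.\tag{7.1}$$
*Moreover, for fixed $p$ and $s$, as $d\to\infty$,*
$$\lambda_{p,d}(sd/p)\sim\frac{(1+y)^2}{2\pi c_p\,d\,y^3}\,e^{-d(\operatorname{artanh}y-y)}.$$
*The ball $E=B_{sd/p}$ and radial functions attain this value up to a factor $1+o(1)$.*

*Proof.* Let $R=d/p$ and $\psi(\rho)=U(\rho)+\log\rho=y(\rho)-\operatorname{artanh}y(\rho)$. If $\|f\|_p=1$ and $|E|\le|B_{sR}|$, then Theorem 1.3, (3.4) and (3.5) give
$$\int_E|f|^p\le\int_{B_{sR}}(f^*)^p\le\int_{B_{sR}}M_R=\frac1{2\pi}\int_0^s\frac{(1+y(\rho))^2}{y(\rho)^3}\,e^{d\psi(\rho)}\psi'(\rho)\,d\rho,$$
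where we used $\rho\psi'=y(\rho)$. Bounding the quotient by $4/y(s)^3$ proves (7.1).

For large $d$, the last integral is concentrated near $\rho=s$. Theorem 1.4 improves the upper bound by the factor $(1+o(1))/c_p$, and Lemma 6.1 supplies the matching lower bound. ∎

*Proof of Theorem 1.2.* Suppose that a set of measure $|B_{sd/p}|$, with $s<1$, carries a fraction $\lambda$ of $\int|f|^p$. Then (7.1) gives $dy^3\le2/(\pi\lambda)$. Thus $s\ge1-y^2\ge1-(2/(\pi\lambda d))^{2/3}$, which is the required lower bound.

For the upper bound, put $\nu=d/p$, fix an integer $n>1/p$, and consider the radial function
$$g(r)=\frac{r^{-\nu}J_\nu(r)}{\prod_{k=1}^n(r^2-q_{\nu,k}^2)}.$$
It is entire of spherical type $1$, and
$$|g(r)|^pr^{d-1}=\frac{|J_\nu(r)|^p}{r}\prod_{k=1}^n|r^2-q_{\nu,k}^2|^{-p}.$$
Put $A_\nu=\nu^{-(p+4np+2)/3}$. By the facts at the end of Section 3, the integral of this expression over $[\nu,\nu+\nu^{1/3}]$ is at least $cA_\nu$.

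If $r=\nu+t\nu^{1/3}$ with $t\ge K$ and $K$ large, then $r^2-q_{\nu,k}^2\ge t\nu^{4/3}$. By (3.6), the integral over $[\nu+K\nu^{1/3},\infty)$ is therefore at most $CA_\nu K^{1-np}$. The constants $c$ and $C$ do not depend on $d$ or $K$. So $g\in\mathcal E_p^d$, and for $K=K(p,\lambda)$ large enough, the ball of radius $\nu+K\nu^{1/3}$ carries at least a fraction $\lambda$ of $\int|g|^p$.

The statement about $\alpha_d^*$ now follows from (3.5). ∎

Theorem 1.3 also gives a Remez inequality for large sets in a fixed dimension.

**Corollary 7.1.** *If $f\in\mathcal E_p^d$ and $|E|=|B_R|$, then*
$$\int_E|f|^p\le C_d\,(pR)^{-d/2}e^{pR}\int_{\mathbb R^d\setminus E}|f|^p .$$

*Proof.* We have $\int_E|f|^p\le2^d\int_{B_{R/2}}(f^*)^p$ and $\int_{|x|>R}(f^*)^p\le\int_{\mathbb R^d\setminus E}|f|^p$. On $B_{R/2}$, $M_R(x)\le C_dR^{-d}e^{pR-p|x|^2/(2R)}$. Now apply Theorem 1.3 and (3.4). ∎

For $p=2$, a bound of the form $Ce^{CR}$ follows from Jaming's extension of Nazarov's uncertainty principle [16]. Slepian's asymptotics for the ball [22] show that the order $R^{-d/2}e^{2R}$ in Corollary 7.1 cannot be improved as $R\to\infty$.
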